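\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\defs}{\overset{\mathsf{def}}{=}}
\newcommand{\Shuf}{\mathsf{Shuf}}
\newcommand{\Bub}{\mathsf{Bub}}
\newcommand{\indeg}{\mathsf{in}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\tvec}{\mathbf{t}}

\title{Bubble Lattices: A Short Proof of the $F{=}H$ Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{shuffle word, bubble lattice, $F$-triangle, $H$-triangle, noncrossing bipartite complex}
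\subjclass[2020]{05E45, 05A19, 06A07, 52B05}

\begin{document}

\begin{abstract}
McConville and M\"uhle used a shelling to relate the $F$-triangle of the noncrossing bipartite complex to the $H$-triangle of the bubble lattice. We prove their identity, including its multivariate form, by an elementary count that needs neither topology nor lattice theory. A separate short argument shows that the complex is the boundary of an explicit polytope. This recovers their theorem that it is a pure, thin, shellable sphere.
\end{abstract}

\maketitle

\section{Introduction}

Take two disjoint alphabets $X=\{x_1,\ldots,x_m\}$ and $Y=\{y_1,\ldots,y_n\}$. A \defn{shuffle word} interleaves an increasing sequence of letters of $X$ with an increasing sequence of letters of $Y$. Greene~\cite{greene} ordered these words by allowing letters of $X$ to be deleted and letters of $Y$ to be inserted. If a letter of $X$ may also change places with a letter of $Y$ directly to its right, the result is the \defn{bubble lattice} of McConville and M\"uhle~\cite{bubbleI}.

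In \cite{bubbleII}, the same authors attached two polynomials to this lattice. The \defn{$H$-triangle} counts shuffle words by their lower covers, and the \defn{$F$-triangle} counts the faces of the \defn{noncrossing bipartite complex} $\Delta(m,n)$. Both are defined below. The purpose of this article is to give a short proof of their main identity \cite[Theorem~1.1]{bubbleII}.

\begin{restatable}{theorem}{fhidentity}\label{thm:FH}
If $m,n\geq 0$, then
\[
  F_{m,n}(q,t)=q^{m+n}H_{m,n}\left(\frac{q+1}{q},\frac{t+1}{q+1}\right).
\]
\end{restatable}

Relations of this shape go back to Chapoton's work on cluster complexes~\cite{chapoton}. A companion relation for the $M$-triangle of Greene's lattice, conjectured in \cite{bubbleII}, has since been proved by Ma~\cite{ma}.

The only earlier proof of Theorem~\ref{thm:FH} known to us is the original one. It identifies the facets of $\Delta(m,n)$ and their adjacencies, shows that the facets containing a given face form an interval of the bubble lattice, and deduces a shelling. It then computes the $h$-vector using regularity and duality properties of the lattice, and ends with an inclusion--exclusion over links.

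We avoid all of these steps. In Section~\ref{sec:delta} we observe that a face of $\Delta(m,n)$ is just a shuffle word in which some factors $yx$ are bracketed, together with a set of unused letters. If the factors $yx$ of the word are fixed, then the remaining choices are independent, both for $F$ and for $H$. Theorem~\ref{thm:FH} thereby reduces to two one-line identities. The multivariate refinement \cite[Theorem~4.12]{bubbleII} and the closed formulas for both triangles come with no extra work.

The tools are old. The encoding of shuffle words that we use is Greene's, and our computation of $H$ in Section~\ref{sec:H} is essentially the one in \cite[Section~3.2]{bubbleII}. We prove both, so that the proof of Theorem~\ref{thm:FH} starts from the definitions. Bracketing a factor is the familiar device of replacing a corner of a lattice path by a diagonal step. It is applied to a different complex in \cite[Section~3.4]{bubbleII}. Ceballos and M\"uhle~\cite{ceballos} proved the analogous identity for $\nu$-associahedra by sorting faces into groups with product weights, and they also describe their faces by paths with diagonal steps. Our contribution is to count the faces of $\Delta(m,n)$ in this manner.

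Since our proof bypasses the topology of $\Delta(m,n)$, it does not yield \cite[Theorem~1.4]{bubbleII} along the way. We therefore prove that result separately in Section~\ref{sec:polytope}, in a stronger form.

\begin{restatable}{theorem}{polytopal}\label{thm:polytope}
If $m,n\geq 0$, then $\Delta(m,n)$ is isomorphic to the boundary complex of a simplicial polytope of dimension $m+n$. In particular, it is a pure, thin, shellable sphere.
\end{restatable}

Polytopality was suspected in \cite[Remark~4.16]{bubbleII}, and we know of no earlier proof for general $m$ and $n$. For $n=1$ the bubble lattice is a Hochschild lattice~\cite{bubbleI}, and polytopes realizing those are known; see \cite{pilaud}.

\section{Preliminaries}

\subsection{Shuffle Words}

Write $Z\defs X\uplus Y$. The set $\Shuf(m,n)$ of shuffle words consists of the words over $Z$, including the empty word, in which the letters of $X$ have strictly increasing indices and so do the letters of $Y$.

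A \defn{descent} of a shuffle word is a pair of consecutive letters $yx$ with $y\in Y$ and $x\in X$. Distinct descents have no letter in common. The letters lying in descents form the \defn{interface} of the word, and its other letters form the \defn{residue}. Call a set $I\subseteq Z$ \defn{balanced} if $\lvert I\cap X\rvert=\lvert I\cap Y\rvert$. Every interface is balanced.

\begin{lemma}[{cf.\ \cite[Lemma~4.6]{greene}}]\label{lem:interface}
For every balanced set $I$ and every $R\subseteq Z\setminus I$, exactly one shuffle word has interface $I$ and residue $R$.
\end{lemma}
\begin{proof}
Let $I$ consist of $x_{i_1},\ldots,x_{i_a}$ and $y_{j_1},\ldots,y_{j_a}$, with increasing indices. Put $i_0=j_0=0$ and $i_{a+1}=j_{a+1}=\infty$. A word with interface $I$ and residue $R$ must have the form
\[
  \wbf_0\;y_{j_1}x_{i_1}\;\wbf_1\;y_{j_2}x_{i_2}\;\cdots\;y_{j_a}x_{i_a}\;\wbf_a.
\]
The letters of $\wbf_k$ must be the $x_i\in R$ with $i_k<i<i_{k+1}$ and the $y_j\in R$ with $j_k<j<j_{k+1}$. As $\wbf_k$ has no descent, it lists the former and then the latter, each in increasing order. Conversely, this recipe gives a shuffle word whose only descents are the $a$ displayed ones.
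\end{proof}

\subsection{Covering Pairs in Bubble Lattices}

There are two kinds of \defn{moves} from one shuffle word to another. An \defn{indel} deletes a letter of $X$ or inserts a letter of $Y$. A \defn{transposition} replaces consecutive letters $xy$ by $yx$, where $x\in X$ and $y\in Y$. In the bubble lattice $\Bub(m,n)$, we have $\ubf\leq\vbf$ if some sequence of moves leads from $\ubf$ to $\vbf$.

Let $\rho(\wbf)$ be the number of letters of $Y$ in $\wbf$ minus the number of letters of $X$ in $\wbf$. An \defn{inversion} of $\wbf$ is a pair $(x,y)\in X\times Y$ such that $y$ occurs somewhere before $x$. An indel raises $\rho$ by one, whereas a transposition preserves $\rho$ and adds exactly one inversion. Hence $\leq$ is a partial order. Its covering pairs $\ubf\lessdot\vbf$ are the moves that cannot be replaced by a sequence of two or more moves.

\begin{lemma}[{cf.\ \cite[Lemma~3.5]{bubbleI}}]\label{lem:covers}
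Let $\vbf$ have interface $I$ and residue $R$. The covering pairs $\ubf\lessdot\vbf$ consist of one transposition for each descent of $\vbf$, and one indel of each letter in
\[
  D(\vbf)\defs(Y\cap R)\cup\bigl(X\setminus(I\cup R)\bigr).
\]
\end{lemma}
\begin{proof}
A sequence of moves replacing a transposition contains no indel, by comparing $\rho$. It then has length one, by counting inversions. So every transposition is a covering pair, and those ending in $\vbf$ correspond to the descents of $\vbf$.

Now consider an indel of a letter $z$, leading from $\ubf$ to $\vbf$. Any sequence of moves replacing it contains exactly one indel, again of $z$. All its transpositions involve $z$, since an inversion created between two other letters would survive in $\vbf$. Suppose that there is such a transposition. If $z\in X$, the first one shows that $z$ is directly followed in $\ubf$ by a letter of $Y$. If $z\in Y$, the last one shows that $z$ is directly followed in $\vbf$ by a letter of $X$. Conversely, in these two situations the indel can be replaced by $zy\to yz\to y$ and by $x\to xz\to zx$, respectively.

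Thus an indel of $z$ is a covering pair exactly when, in the longer word, $z$ is not directly followed by a letter of the other alphabet. For a letter $y\in Y$ of $\vbf$, this says that $y\in R$. For a letter $x\in X$ missing from $\vbf$, it leaves exactly one position for $x$: directly before the next larger letter of $X$ in $\vbf$, or at the end if there is none.
\end{proof}

The indels in this lemma are the \defn{right indels} of \cite{bubbleI,bubbleII}.

\subsection{Simplicial Complexes and Polytopes}

This subsection is needed only for Theorem~\ref{thm:polytope}. A simplicial complex is \defn{pure} if all its facets have the same dimension. It is \defn{thin} if each face of codimension one lies in exactly two facets. It is \defn{shellable} if its facets can be ordered so that each one after the first meets the union of its predecessors in a pure subcomplex of codimension one.

We use two standard facts, for which see \cite[Lectures~2 and~8]{ziegler}. First, every polytope has a \defn{polar} polytope of the same dimension with the opposite face lattice. Second, the boundary complex of a simplicial $d$-polytope is a pure, thin triangulation of the $(d-1)$-sphere, and it is shellable by the theorem of Bruggesser and Mani~\cite{bruggesser}.

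\section{The $H$-Triangle}\label{sec:H}

Let $\indeg(\vbf)$ be the number of lower covers of $\vbf$ in $\Bub(m,n)$, and let $\tvec=(t_z)_{z\in Z}$ be a family of variables. The \defn{extended $H$-triangle} records, for each word, its number of lower covers and the letters involved in those that are indels. By Lemma~\ref{lem:covers}, it is
\[
  \widetilde H_{m,n}(q;\tvec)=\sum_{\vbf\in\Shuf(m,n)}q^{\indeg(\vbf)}\prod_{z\in D(\vbf)}t_z.
\]
Setting every $t_z$ equal to $t$ gives the \defn{$H$-triangle} $H_{m,n}(q,t)$.

\begin{proposition}\label{prop:H}
For $m,n\geq 0$,
\[
  \widetilde H_{m,n}(q;\tvec)=\sum_{I\text{ balanced}}q^{\lvert I\rvert/2}\prod_{z\in Z\setminus I}(1+qt_z).
\]
\end{proposition}
\begin{proof}
Fix the interface $I$ of $\vbf$. By Lemma~\ref{lem:interface}, the residue runs once through all subsets of $Z\setminus I$, and therefore so does $D(\vbf)$. By Lemma~\ref{lem:covers}, $\indeg(\vbf)=\lvert I\rvert/2+\lvert D(\vbf)\rvert$.
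\end{proof}

\section{The Noncrossing Bipartite Complex}\label{sec:delta}

\subsection{Definition}

Adjoin two auxiliary letters $x_0$ and $y_0$. The vertices of $\Delta(m,n)$ are the letters $z\in Z$, called \defn{loops}, and the pairs $\{x_i,y_j\}$ with $0\leq i\leq m$, $0\leq j\leq n$ and $(i,j)\neq(0,0)$, called \defn{edges}. We write the edge $\{x_i,y_j\}$ as the lattice point $(i,j)$. A set $\sigma$ of vertices is a face if
\begin{enumerate}
  \item[(NB1)] no loop of $\sigma$ is an endpoint of an edge of $\sigma$, and
  \item[(NB2)] $\sigma$ has no two edges $(i,j')$ and $(i',j)$ with $i<i'$ and $j<j'$.
\end{enumerate}
Condition (NB2) says that the edges of $\sigma$ form a chain in the componentwise order.\footnote{In the arXiv version of \cite{bubbleII}, this condition is printed with a strict inequality that would forbid some edges from sharing an endpoint. The remark following it there, and all the examples, show that shared endpoints are allowed.}

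If $e(\sigma)$ is the number of edges of $\sigma$, then the \defn{extended $F$-triangle} is
\[
  \widetilde F_{m,n}(q;\tvec)\defs\sum_{\sigma\in\Delta(m,n)}q^{e(\sigma)}\prod_{z\in\sigma\cap Z}t_z.
\]
Setting every $t_z$ equal to $t$ gives the \defn{$F$-triangle} $F_{m,n}(q,t)$.

\subsection{Face Enumeration}

A \defn{bracketed word} is a shuffle word in which any subset of the descents has been put in brackets. Its \defn{blocks} are the bracketed pairs and the remaining single letters.

\begin{lemma}\label{lem:chains}
Chains of $k$ edges are in bijection with bracketed words having $k$ blocks. The letters of the word are the endpoints of the edges, other than $x_0$ and $y_0$.
\end{lemma}
\begin{proof}
Start at $(0,0)$ and walk up the chain. For a step from $(i,j)$ to $(i',j')$, write $x_{i'}$ if only the first coordinate grows, $y_{j'}$ if only the second grows, and $[y_{j'}x_{i'}]$ if both grow. This gives a bracketed word with the stated letters. The inverse map reads a bracketed word from left to right. After each block it records the point $(i,j)$, where $x_i$ and $y_j$ are the latest letters read from $X$ and $Y$, with index $0$ if there is none yet.
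\end{proof}

\begin{proposition}\label{prop:F}
For $m,n\geq 0$,
\[
  \widetilde F_{m,n}(q;\tvec)=\sum_{I\text{ balanced}}(q+q^2)^{\lvert I\rvert/2}\prod_{z\in Z\setminus I}(1+q+t_z).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:chains} and (NB1), a face is a bracketed word together with an arbitrary set of loops on letters outside the word. Each block has weight $q$, and a loop $z$ has weight $t_z$. Fix the interface $I$ of the underlying shuffle word. By Lemma~\ref{lem:interface}, the face is then specified by the following independent choices.
\begin{itemize}
  \item Each of the $\lvert I\rvert/2$ descents is bracketed (weight $q$) or not (weight $q^2$).
  \item Each $z\in Z\setminus I$ lies in the residue (weight $q$), is a loop (weight $t_z$), or is neither (weight $1$).\qedhere
\end{itemize}
\end{proof}

\begin{example}
The face $\{x_3,(0,1),(1,1),(2,3),(4,3)\}$ of $\Delta(4,3)$ consists of the bracketed word $y_1\,x_1\,[y_3x_2]\,x_4$ and the loop $x_3$. Its interface is $\{x_1,x_2,y_1,y_3\}$. The two descents contribute $q^2$ and $q$, and the letters $x_4$, $x_3$, $y_2$ contribute $q$, $t_{x_3}$, $1$. The product is $q^4t_{x_3}$, as it should be.
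\end{example}

It remains to compare the two sums.

\fhidentity*
\begin{proof}
We prove the multivariate identity
\begin{equation}\label{eq:extended}
  \widetilde F_{m,n}(q;\tvec)=q^{m+n}\,\widetilde H_{m,n}\left(\frac{q+1}{q};\Bigl(\frac{t_z+1}{q+1}\Bigr)_{z\in Z}\right).
\end{equation}
Expand the right side by Proposition~\ref{prop:H}. In the term of $I$, split $q^{m+n}$ into a factor $q^2$ for each of the $\lvert I\rvert/2$ descents and a factor $q$ for each $z\in Z\setminus I$. Since
\[
  q^2\cdot\frac{q+1}{q}=q+q^2
  \qquad\text{and}\qquad
  q\left(1+\frac{q+1}{q}\cdot\frac{t_z+1}{q+1}\right)=1+q+t_z,
\]
we obtain the term of $I$ in Proposition~\ref{prop:F}. Now set every $t_z$ equal to $t$.
\end{proof}

Inverting the substitution in \eqref{eq:extended} gives the form stated in \cite[Theorem~4.12]{bubbleII}. As there are $\binom{m}{a}\binom{n}{a}$ balanced sets of size $2a$, the two propositions also give \cite[Theorems~1.3 and~4.11]{bubbleII}.

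\begin{corollary}
For $m,n\geq 0$,
\begin{align*}
  H_{m,n}(q,t)&=\sum_{a=0}^{\min\{m,n\}}\binom{m}{a}\binom{n}{a}q^a(1+qt)^{m+n-2a},\\
  F_{m,n}(q,t)&=\sum_{a=0}^{\min\{m,n\}}\binom{m}{a}\binom{n}{a}(q+q^2)^a(1+q+t)^{m+n-2a}.
\end{align*}
\end{corollary}

\subsection{A Polytopal Realization}\label{sec:polytope}

This subsection uses only the definition of $\Delta(m,n)$. For $0\leq i\leq m$ and $0\leq j\leq n$, put
\[
  c(i,j)\defs(n+1)i+(m+1)j-ij.
\]
Then
\begin{gather}
  c(i,j)\geq c(0,j)+i\qquad\text{and}\qquad c(i,j)\geq c(i,0)+j,\label{eq:monotone}\\
  c(i,j')+c(i',j)-c(i,j)-c(i',j')=(i'-i)(j'-j).\label{eq:monge}
\end{gather}
Take coordinates $\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_n$ on $\mathbb{R}^{m+n}$, and set $\alpha_0=\beta_0=0$. Define $P(m,n)$ by one inequality for each vertex of $\Delta(m,n)$:
\begin{align*}
  \alpha_i&\geq 0&&\text{for the loop }x_i,\\
  \beta_j&\geq 0&&\text{for the loop }y_j,\\
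  \alpha_i+\beta_j&\leq c(i,j)&&\text{for the edge }(i,j).
\end{align*}
The last inequality also holds, trivially, for $(i,j)=(0,0)$. The \defn{tight set} of a point of $P(m,n)$ is the set of loops and edges whose inequalities it satisfies with equality.

\begin{lemma}\label{lem:tight}
The tight sets of the points of $P(m,n)$ are exactly the faces of $\Delta(m,n)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a tight set. If it contained an edge $(i,j)$ and the loop $x_i$, then $\beta_j=c(i,j)>c(0,j)$ by \eqref{eq:monotone}, which is impossible. The same applies to $y_j$, so (NB1) holds. If $\sigma$ contained $(i,j')$ and $(i',j)$ with $i<i'$ and $j<j'$, then
\[
  c(i,j')+c(i',j)=(\alpha_i+\beta_j)+(\alpha_{i'}+\beta_{j'})\leq c(i,j)+c(i',j'),
\]
contradicting \eqref{eq:monge}. So (NB2) holds too.

Conversely, let $\sigma$ be a face with edges $(i_1,j_1)<\cdots<(i_k,j_k)$, and put $(i_0,j_0)=(0,0)$. Join these points by line segments. For $0\leq p\leq k$, the areas between the first $p$ segments and the two axes are
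\[
  A_p\defs\sum_{s=1}^{p}(i_s-i_{s-1})\frac{j_s+j_{s-1}}{2},\qquad
  B_p\defs\sum_{s=1}^{p}(j_s-j_{s-1})\frac{i_s+i_{s-1}}{2}.
\]
They satisfy $A_p+B_p=i_pj_p$, as well as $0\leq A_p\leq ni_p$ and $0\leq B_p\leq mj_p$. Moreover, $A_p$ does not change while $i_p$ stays constant, and $B_p$ does not change while $j_p$ stays constant. We may therefore set
\[
  \alpha_{i_p}\defs(n+1)i_p-A_p\geq i_p,\qquad
  \beta_{j_p}\defs(m+1)j_p-B_p\geq j_p,
\]
which agrees with $\alpha_0=\beta_0=0$. Each remaining coordinate is set to $0$ if its letter is a loop of $\sigma$, and to $1/2$ otherwise. All loop inequalities hold, and by (NB1) the tight ones are those of the loops of $\sigma$.

Next we check the edges $(i_p,j_r)$. By symmetry we may assume $p\leq r$. Then
\[
  c(i_p,j_r)-\alpha_{i_p}-\beta_{j_r}=A_p+B_r-i_pj_r
  =\sum_{s=p+1}^{r}(j_s-j_{s-1})\left(\frac{i_s+i_{s-1}}{2}-i_p\right),
\]
and every summand is nonnegative. For an edge of $\sigma$ we can take $p=r$, so its inequality is tight. Conversely, suppose that the sum vanishes. If $j_r=j_p$, then $(i_p,j_r)=(i_p,j_p)\in\sigma$. Otherwise, let $s$ be the last index in the sum with $j_s>j_{s-1}$. Then $j_s=j_r$, and $i_s=i_p$ because the $s$-th summand vanishes. Again $(i_p,j_r)\in\sigma$.

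Finally, consider an edge $(i,j)$ with $i\notin\{i_0,\ldots,i_k\}$, so that $i\geq 1$ and $\alpha_i\leq 1/2$. By construction $\beta_j\leq(m+1)j=c(0,j)$ for every $j$, and \eqref{eq:monotone} gives $\alpha_i+\beta_j<c(i,j)$. The case $j\notin\{j_0,\ldots,j_k\}$ is symmetric. Hence our point lies in $P(m,n)$ and has tight set $\sigma$.
\end{proof}

\begin{remark}
Equation~\eqref{eq:monge} is the Monge property from the theory of transportation problems~\cite{hoffman}, and heights with this property are a standard way to produce the staircase triangulation of a product of two simplices. The estimate $A_p+B_r\geq i_pj_r$ is Young's inequality~\cite{young} for a polygonal path.
\end{remark}

\polytopal*
\begin{proof}
For $m=n=0$ the complex is $\{\emptyset\}$, the boundary of a point, so assume $m+n>0$. The polyhedron $P(m,n)$ is bounded, since $0\leq\alpha_i\leq c(i,0)$ and $0\leq\beta_j\leq c(0,j)$. It has dimension $m+n$, since by Lemma~\ref{lem:tight} some point has an empty tight set.

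Every point of a polytope lies in the relative interior of a unique face. Sending a nonempty face to the tight set of its relative interior points is an inclusion-reversing bijection onto the family of tight sets, with inclusion-reversing inverse. By Lemma~\ref{lem:tight}, this family is $\Delta(m,n)$. Hence the boundary complex of a polar of $P(m,n)$ is isomorphic to $\Delta(m,n)$, and in particular this polar is simplicial. The remaining assertions hold for the boundary of every simplicial polytope.
\end{proof}

\begin{example}
The polytope $P(1,1)$ is the pentagon given by $0\leq\alpha_1\leq 2$, $0\leq\beta_1\leq 2$ and $\alpha_1+\beta_1\leq 3$. Its five sides and five corners account for the terms of degree one and two in
\[
  F_{1,1}(q,t)=(1+q+t)^2+(q+q^2)=1+(3q+2t)+(2q^2+2qt+t^2).
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{bruggesser} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

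\bibitem{ceballos} C.~Ceballos and H.~M\"uhle, \emph{$F$- and $H$-triangles for $\nu$-associahedra}, arXiv:2103.04769.

\bibitem{chapoton} F.~Chapoton, \emph{Sur le nombre de r\'eflexions pleines dans les groupes de Coxeter finis}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 585--596.

\bibitem{greene} C.~Greene, \emph{Posets of shuffles}, J. Combin. Theory Ser. A \textbf{47} (1988), 191--206.

\bibitem{hoffman} A.~J.~Hoffman, \emph{On simple linear programming problems}, Proc. Sympos. Pure Math., vol.~7, Amer. Math. Soc., 1963, pp.~317--327.

\bibitem{ma} A.~Ma, \emph{On the bivariate characteristic polynomial of the shuffle lattice}, arXiv:2409.17123.

\bibitem{bubbleI} T.~McConville and H.~M\"uhle, \emph{Bubble lattices I: Structure}, arXiv:2202.02874.

\bibitem{bubbleII} T.~McConville and H.~M\"uhle, \emph{Bubble lattices II: Combinatorics}, arXiv:2208.13683.

\bibitem{pilaud} V.~Pilaud and D.~Poliakova, \emph{Hochschild polytopes}, arXiv:2307.05940.

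\bibitem{young} W.~H.~Young, \emph{On classes of summable functions and their Fourier series}, Proc. Roy. Soc. London Ser. A \textbf{87} (1912), 225--229.

\bibitem{ziegler} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
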